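# SHARP TAIL BOUNDS FOR AVERAGE LIKELIHOOD RATIO TEST STATISTICS

Claude

*Autonomous unpublished manuscript*

The average likelihood ratio (ALR) test for spatial clustering has an approximately chi-square null tail. This is known for $N$ windows of one shape when the critical value $c$ is a power of the sample size $J$ and $\log N=o(c^{1/3})$. We determine how far the approximation extends. For arbitrary windows and weights with $2\log N\le\gamma c$, the ratio of the true to the nominal tail probability lies asymptotically between $(1+\gamma)^{-1/2}$ and $(1+\gamma)^{1/2}$, and both limits are attained. The condition $\log N=o(c)$ is therefore sufficient and best possible. For windows of one shape, or from a Vapnik–Chervonenkis class, no condition on $N$ is needed, and the approximation holds throughout the range $c\to\infty$, $c=o(J)$. These results extend to logistic models and to permutation $p$-values. In the Gaussian model we obtain finite-sample bounds with an optimal rate.

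## 1. Introduction

Scanning methods are a standard way of looking for localized excess risk in epidemiological data. A likelihood ratio is computed for each of many candidate windows, and the results are combined into one statistic. The spatial scan statistic of Kulldorff [9] keeps the largest ratio. Gangnon and Clayton [7] proposed a weighted average, and Chan and Walther [4] showed in a Gaussian model that averaging detects spatially extended signals that the scan misses.

A second advantage of averaging was found by Chan [3]: to first order, the null tail does not depend on how the windows overlap. Let $U^{(k)}$ be twice the logarithm of the average, with $k=1$ for one-sided and $k=2$ for two-sided alternatives. Theorem 1 of [3] states that, for case-control data on $J$ subjects,

$$P\{U^{(k)}\ge c\}\sim kP\{\chi_1^2\ge c\}/2. \tag{1.1}$$

It assumes that the locations are i.i.d., that the $N$ windows are translates and dilates of one convex set with sizes bounded below, that $c\sim\kappa J^s$ for some $0<s<1$, and that $\log N=o(c^{1/3})$. Theorem 2 of [3] is a Gaussian version under the same condition on $N$, and an extension to logistic models is outlined there. We know of no later weakening of these conditions.

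A similar insensitivity to dependence underlies the harmonic mean $p$-value [16] and the Cauchy combination test [10], which average different transforms of the scores. For those tests, Yang and Xue [17] allow a number of asymptotically Gaussian scores that is a small power of the threshold, provided the correlations stay away from $\pm1$. Ota [11] describes the failure of the Cauchy calibration at fixed levels under equicorrelation. Overlapping windows have correlations arbitrarily close to one, and we place no restriction on correlations.

In Section 2 we give sharp bounds on the ratio of the two sides of (1.1), and remove the condition on $N$ for geometric classes of windows. These follow from a general theorem for logistic models in Section 3, where permutation $p$-values and the Gaussian model are also treated. The examples of Section 4 show that the bounds cannot be improved. Section 5 is a short discussion and Section 6 contains the main proofs. The remaining proofs are in the appendices.

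## 2. The ALR test statistic for case-control data

We write $\varphi$ and $\bar\Phi$ for the standard normal density and upper tail, and $z_+=\max(z,0)$. Limits are taken along sequences in which $c\to\infty$, and every other quantity may vary with $c$ unless it is said to be fixed.

Subject $i$, $1\le i\le J$, has location $\mathbf x_i$ and case indicator $X_i$. All probabilities are conditional on the locations. Under the null hypothesis the $X_i$ are independent Bernoulli$(p_0)$. Let $\mathcal B$ be a class of $N<\infty$ windows, with weights $w_B>0$ that sum to one. Windows and weights may depend on the locations but not on the $X_i$. Let $n_B$ be the number of subjects in $B$, and put
$$n_B^*=\min(n_B,J-n_B),\qquad n_*=\min_B n_B^*>0 .$$

Let $S^{(2)}(B)$ be the log generalized likelihood ratio for the alternative that the case probabilities inside and outside $B$ differ. Let $S^{(1)}(B)$ be the same for the alternative that the inside probability is larger. The ALR statistic and the ratio of its true to its nominal tail are

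$$U^{(k)}=2\log\sum_{B\in\mathcal B}w_Be^{S^{(k)}(B)},\qquad R=\frac{P\{U^{(k)}\ge c\}}{kP\{\chi_1^2\ge c\}/2}. \tag{2.1}$$

Thus (1.1) says that $R\to1$. All results hold for both $k=1$ and $k=2$.

### 2.1. Moderate deviation tail probabilities

Our first result makes no geometric assumption.

**Theorem 1.** *Let $c\to\infty$ with $c=o(p_0(1-p_0)n_*)$, and suppose that $\limsup 2c^{-1}\log N\le\gamma<\infty$. Then*

$$(1+\gamma)^{-1/2}\le\liminf R\le\limsup R\le(1+\gamma)^{1/2}. \tag{2.2}$$

*In particular, (1.1) holds whenever $\log N=o(c)$.*

For every $\gamma>0$, each bound in (2.2) is attained (Examples 1 and 2). The condition on $N$ disappears when the windows have some structure. Consider the following assumptions, in which all constants and sets other than $\mathcal B$ are fixed.

(A1) $\mathcal B$ is contained in a Vapnik–Chervonenkis (VC) class, such as all balls, ellipsoids or boxes in $\mathbf R^d$. The locations are arbitrary.

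(A2) The locations are i.i.d. with a bounded density, and $\mathcal B\subset\{\mathbf y+bA:\mathbf y\in D,\ 0<b\le b_1\}$. Here $D$ is bounded, and $A$ is a bounded open convex set containing $\mathbf 0$.

(A3) For some $C_0$ and $0<\alpha\le1$, the windows with $n_B^*\le tJ$ have total weight at most $C_0t^\alpha$, for all $t>0$.

**Theorem 2.** *Let $p_0\in(0,1)$ be fixed and let $N$ be unrestricted.*

(a) *Assume (A1) or (A2), and let $n_*/J$ be bounded away from zero. Then (1.1) holds whenever $c\to\infty$ and $c=o(J)$.*

(b) *Assume (A1) and (A3). Then (1.1) holds whenever $c\to\infty$ and $c\le J^{\alpha/6}$.*

Under (A2), the bound on $n_*/J$ need only hold with probability tending to one, and $R\to1$ in probability, as in [3]. The assumptions of [3] are used there to give such a bound (see (6.2) of [3]). Part (a) thus extends Theorem 1 of [3] to any number of windows and to the whole moderate deviation range. It fails if $c=o(J)$ is weakened to $c\le\kappa J$, however small $\kappa$ is (Example 3).

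Part (b) allows windows of every size. For instance, it applies with $\alpha=1$ to the equally weighted balls that are centered at a subject and contain the $j$ nearest subjects, $1\le j\le J/2$, when there are no ties.

## 3. Logistic modeling

Let subject $i$ have covariates $\mathbf u_i\in\mathbf R^r$, with $r$ fixed and $u_{i1}=1$. Under the null hypothesis the $X_i$ are independent, with

$$p_i=P\{X_i=1\}=(1+e^{-\beta'\mathbf u_i})^{-1}. \tag{3.1}$$

The alternative for window $B$ adds a constant to the logits of the subjects in $B$, and this constant is positive if $k=1$. The score $S^{(k)}(B)$ is the log ratio of the two likelihoods, each maximized over its parameters. We define $U^{(k)}$ and $R$ by (2.1). Section 2 is the case $r=1$.

Put $s_i=p_i(1-p_i)$ and equip $\mathbf R^J$ with the inner product $\langle f,g\rangle=\sum_is_if_ig_i$ and its norm $\|\cdot\|$. Let $\mathcal U$ be the span of the covariate columns. Write the component of the indicator vector $1_B$ orthogonal to $\mathcal U$ as $\sigma_Ba_B$, where $\|a_B\|=1$ and we assume $\sigma_B>0$. With $V_B=\mathcal U+\mathbf Ra_B$, define

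$$Z_B=\sum_ia_{Bi}(X_i-p_i),\qquad h=\max_B\,\sup\{\|f\|_\infty:f\in V_B,\ \|f\|=1\}. \tag{3.2}$$

Thus $Z_B$ is the standardized efficient score and $h$ measures leverage. When $r=1$, $h^{-2}=p_0(1-p_0)n_*$.

**Theorem 3.** *Let $c\to\infty$, and suppose that there are numbers $t_B\ge c^{1/2}$ such that*

$$P\{|Z_B|>t_B\text{ for some }B\}=o(c^{-1/2}e^{-c/2}),\qquad h\max_Bt_B^3=o(c). \tag{3.3}$$

*If $\limsup c^{-1/2}\sum_Bw_Bt_B\le\rho<\infty$, then*
$$\rho^{-1}\le\liminf R\le\limsup R\le\rho .$$

The $t_B$ are the critical values of a scan test whose level is negligible compared with that of the ALR test. The error in (1.1) is controlled by their weighted average, so crude bounds on the scan suffice.

**Corollary 1.** *In model (3.1), Theorem 1 holds with $c=o(h^{-2})$ in place of $c=o(p_0(1-p_0)n_*)$. Theorem 2(a) holds if $\beta$ and the covariates are bounded and the condition on $n_*$ is replaced by the following: the smallest eigenvalue of $J^{-1}\sum_i\mathbf z_{iB}\mathbf z_{iB}'$, where $\mathbf z_{iB}=(\mathbf u_i',1_B(\mathbf x_i))'$, is bounded away from zero uniformly in $B$.*

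Since $\beta$ may vary along the sequence, the approximation is uniform over compact sets of $\beta$. Under the stated design conditions, this proves the extension (3.6) outlined in [3].

### 3.1. Conditional $p$-values

Without covariates, it is usual to condition on the number $I$ of cases.

**Theorem 4.** *Theorems 1 and 2(a) remain true for the permutation distribution given $I$, with $p_0$ replaced by $I/J$. In Theorem 2(a), $I/J$ is assumed to be bounded away from 0 and 1.*

### 3.2. The Gaussian model

Now let $(Z_B)_{B\in\mathcal B}$ be any Gaussian vector with standard normal marginals. Define $U^{(k)}$ and $R$ by (2.1), with $S^{(2)}(B)=Z_B^2/2$ and $S^{(1)}(B)=Z_{B+}^2/2$. Take any partition of $\mathcal B$ into blocks $\mathcal B_j$. Let $W_j$ be the weight of $\mathcal B_j$, and let $g_j\ge0$ be the median of $\max_{B\in\mathcal B_j}Z_B$.

**Theorem 5.** *Put $\rho=c^{-1/2}\sum_jW_j\{g_j+(c+2\log W_j^{-1})^{1/2}\}$. There is an absolute constant $C$ such that, if $c\ge C$ and $\rho\le e^{c/8}$, then*

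$$\rho^{-1}(1-C/c)\le R\le\rho\{1+C(1+\log\rho)/c\}.$$

Singleton blocks give $\rho\le(1+2c^{-1}\log N)^{1/2}$ by Jensen's inequality. Hence $R=1+O((1+\log N)/c)$ for every covariance matrix when $\log N=O(c)$, and Example 1 shows that this order is attained.

A single block gives $R=1+O(c^{-1/2})$ uniformly over all finite subsets of a bounded Gaussian field. The field in Theorem 2 of [3] is bounded, by Dudley's entropy bound and the brackets of Section 6.3. So that theorem also needs no condition on $N$.

## 4. Examples

Fix $\gamma>0$, let $N=\lfloor e^{\gamma c/2}\rfloor$, and take equal weights. In Examples 1 and 2 we compute in the Gaussian model with common correlation $\varrho\in[0,1)$.

These examples transfer to case-control data as follows. Take $p_0=1/2$ and $\mathbf x_i=i/J$. Let $A_0,\dots,A_N\subset[0,1]$ be finite unions of intervals that are independent under Lebesgue measure, with $|A_0|=1/2$ and $|A_j|=(1-\varrho^{1/2})/2$ for $j\ge1$. The windows $B_j=A_0\triangle A_j$ have measure $1/2$, and their indicators have correlation $\varrho$. For fixed $c$, as $J\to\infty$, $U^{(k)}$ converges in law to its Gaussian counterpart, which has no atom at $c$ (Appendix A). Choosing $J$ large enough for each $c$ gives sequences that satisfy Theorem 1 and have the same limits for $R$.

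**Example 1.** Let $\varrho=0$ and $V_j=N^{-1}e^{S^{(k)}(B_j)-c/2}$, so that $U^{(k)}\ge c$ means $\sum V_j\ge1$. If this occurs and all $V_j\le1-1/c$, then $\sum_{j\ne l}V_jV_l\ge1/c$. Since $NE[V_1;V_1\le1]=O(c^{1/2}e^{-c/2})$, Markov's inequality gives
$$P\{U^{(k)}\ge c\}\le NP\{V_1>1-1/c\}+O(c^2e^{-c}).$$
Evaluating the first term and using Theorem 5 for the lower bound,
$$R=(1+2c^{-1}\log N)^{-1/2}\{1+O(1/c)\}.$$
This holds whenever $\log N=O(c)$. For our choice of $N$, the lower bound in (2.2) is attained.

**Example 2.** Let $(1+\gamma)^{-1}<\varrho<1$ and write $Z_j=\varrho^{1/2}\xi_0+(1-\varrho)^{1/2}\xi_j$ with independent standard normal $\xi_j$. We condition on the common factor, as in [11]. Let $\xi_0=y$, where $y^2=c+O(1)$, and $y>0$ if $k=1$. Completing the square shows that
$$E[e^{Z_j^2/2}\mid\xi_0=y]=\varrho^{-1/2}e^{y^2/2},$$
and that the correspondingly tilted law of $Z_j$ is $N(y\varrho^{-1/2},\varrho^{-1}-1)$.

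Let $V_j=e^{Z_j^2/2}1\{|Z_j-y\varrho^{-1/2}|\le c^{1/4}\}$. Its conditional mean is asymptotic to $\varrho^{-1/2}e^{y^2/2}$, and $V_j\le e^{c/(2\varrho)+o(c)}$. The conditional variance of $N^{-1}\sum V_j$, divided by its squared mean, is therefore at most $\exp\{(\varrho^{-1}-1-\gamma)c/2+o(c)\}\to0$.

It follows that, for fixed $\delta,L>0$, the conditional probability of $\{U^{(k)}\ge c\}$ tends to one uniformly for $c+\log\varrho+\delta\le y^2\le c+L$. Hence $\liminf R\ge\varrho^{-1/2}e^{-\delta/2}-e^{-L/2}$, and so $\liminf R\ge\varrho^{-1/2}$. Letting $\varrho$ decrease slowly to $(1+\gamma)^{-1}$ attains the upper bound in (2.2).

**Example 3.** In the model of Section 2, take one window with $n_B/J\to\eta\in(0,1)$. Then $S^{(2)}(B)/J$ is the empirical mutual information between $X_i$ and $1_B(\mathbf x_i)$. It is thus at most $-\eta\log\eta-(1-\eta)\log(1-\eta)+o(1)$. Given $\kappa>0$, a small enough $\eta$ makes $P\{U^{(k)}\ge\kappa J\}=0$ for large $J$.

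## 5. Discussion

The overlap of the windows is irrelevant to the null tail as long as $\log N=o(c)$, and no further. When $\log N$ is comparable to $c$, the chi-square $p$-value can be too large or too small, but asymptotically by no more than the factor $(1+2c^{-1}\log N)^{1/2}$. Multiplying by this factor gives an asymptotically valid $p$-value for irregularly shaped windows, and Example 2 shows that no smaller factor works in general. For regularly shaped windows no correction is needed.

Some limitations remain. We do not claim that the exponent $\alpha/6$ in Theorem 2(b) is optimal. We have not treated very small windows together with covariates, or a growing number of covariates. An explicit rate is proved only in the Gaussian model.

## 6. Proofs

Like [3] and [14], we change measure to a mixture of alternatives. Those papers then localize around the best window and apply a local limit theorem. We instead mix over the signal strength with a flat prior, as in Robbins [13], and differentiate along the signal strength. The simpler Gaussian argument in Appendix A motivates this approach. Constants $C$ and those in $O(\cdot)$ may depend on $r$ and on a fixed number $\delta$.

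### 6.1. Mixtures of likelihood ratios

For $\theta,x\in\mathbf R^J$ let
$$\kappa_i(t)=\log Ee^{t(X_i-p_i)},\qquad K(\theta)=\sum_i\kappa_i(\theta_i),\qquad \ell_x(\theta)=\sum_i\theta_i(x_i-p_i)-K(\theta).$$
The law $P_\theta$ with density $e^{\ell_X(\theta)}$ shifts the logits by $\theta$. Since $|\kappa_i'''|\le\kappa_i''$,

$$e^{-|t|}\le\kappa_i''(t)/s_i\le e^{|t|}. \tag{6.1}$$

Let $\nu$ be a finite measure on $\{\theta:\|\theta\|\le2M,\ \|\theta\|_\infty\le\epsilon\}$, with total mass $|\nu|$. Define
$$Y(x)=\log\int e^{\ell_x(\theta)}\nu(d\theta),\qquad \pi_x(d\theta)=e^{\ell_x(\theta)-Y(x)}\nu(d\theta),\qquad v(x)=\int\theta\,\pi_x(d\theta).$$
Then $Y$ is convex and $\partial Y/\partial x_i=v_i$. We omit the argument when $x=X$. For any $\Psi=\Psi(X)$,

$$\int E_\theta\Psi\,d\nu=E[e^Y\Psi],\qquad \int E_\theta[\Psi\langle\theta,v\rangle]\,d\nu=E[e^Y\Psi\|v\|^2]. \tag{6.2}$$

The first lemma says that $Y$ is rarely large unless its gradient is large too. It is a discrete analogue of an inequality of Bobkov, Gentil and Ledoux [1]. The proof, in Appendix B, uses an adapted shift in the spirit of Eldan and Lee [6].

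**Lemma 1.** *For $\epsilon$ below an absolute constant and $0<t\le1$, there is a convex function $Q\ge Y-t\|v\|^2/2$ on $\mathbf R^J$ such that*
$$Ee^{(1+t)Q(X)}\le(|\nu|e^{C\epsilon M^2})^{1+t}.$$

Now let $\theta_\omega:[0,M_\omega]\to\mathbf R^J$ be $C^1$ curves with $1\le M_\omega\le M$, where the index $\omega$ has a probability law $\mu$. Let $\nu$ be the image of $\mu(d\omega)\,dz$ under $(\omega,z)\mapsto\theta_\omega(z)$. Its mass is $\bar M=\int M_\omega\,d\mu$. Assume that

$$\|\theta_\omega'(z)\|\le1+\epsilon,\qquad\|\theta_\omega(z)-z\theta_\omega'(z)\|\le\epsilon M,\qquad\|\theta_\omega(z)\|_\infty\le\epsilon. \tag{6.3}$$

**Lemma 2.** *Assume (6.3). Let $u\to\infty$ with $M^2\ge u$, $\epsilon M^2=o(u)$ and $\bar M=O(u^{1/2})$.*

(a) $P\{Y\ge u\}\le(1+o(1))\bar Me^{-u}/(2u)$.

(b) *Suppose also that $\theta_\omega(0)=0$, and that some event $G$ satisfies $P(G^c)=o(e^{-u})$ and $P_{\theta_\omega(z)}(G)\to0$ uniformly in $\omega$ and $z\in[M_\omega-1,M_\omega]$. Then $P\{Y\ge u\}\ge(1-o(1))e^{-u}/\bar M$.*

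*Proof.* Note that $\epsilon\to0$, so $\|\theta_\omega(z)\|\le2M$. We suppress $\omega$ and write $E_z$ for $E_{\theta(z)}$. Let $\Delta_i\Psi$ be the increment of $\Psi$ when $X_i$ is changed from 0 to 1. Since $P_\theta\{X_i=1\}=p_i+\kappa_i'(\theta_i)$, the Margulis–Russo formula reads

$$\frac d{dz}E_z\Psi=\sum_i\theta_i'\kappa_i''(\theta_i)E_z\Delta_i\Psi. \tag{6.4}$$

Put $b_i=(\int\theta_i^2\,d\pi_X)^{1/2}$, so that $|v_i|\le b_i\le\epsilon$ and $\|b\|\le2M$. We have $\Delta_iY=\pm\log\int e^{\pm\theta_i}d\pi_X$, with the plus signs when $X_i=0$. Hence

$$|\Delta_iY|\le\epsilon,\qquad\Delta_iY=v_i+O(\epsilon b_i). \tag{6.5}$$

(a) Fix $0<\delta<1$. Let $f(y)=\min\{e^{u-y},e^{(y-u)/\delta}\}$ and $F(y)=\int_{-\infty}^yf$, so that $0\le F\le1+\delta$. Define
$$\Gamma_0=e^uP\{Y\ge u\},\qquad\Gamma_1=E[e^Yf(Y)]\ge\Gamma_0,\qquad\Gamma_2=E[e^Yf(Y)\|v\|^2].$$
Since $\log f$ is Lipschitz, (6.5) gives $\Delta_iF(Y)=f(Y)\{v_i+O(\epsilon b_i)\}$. By (6.1), (6.4) and the Cauchy–Schwarz inequality,

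$$\frac d{dz}E_zF(Y)=E_z[f(Y)\{\langle\theta',v\rangle+O(\epsilon M)\}]. \tag{6.6}$$

Multiply by $z$ and use (6.3) to replace $z\theta'$ by $\theta$. The error inside the braces becomes $O(\epsilon M^2)=o(u)$. Integration by parts gives $\int_0^{M_\omega}z\,\frac d{dz}E_zF(Y)\,dz\le(1+\delta)M_\omega$. Averaging over $\omega$ and using (6.2),

$$\Gamma_2\le(1+\delta)\bar M+o(u)\Gamma_1. \tag{6.7}$$

Next, $e^yf(y)\le e^{(1+\delta)y-\delta u}$ for all $y$. Lemma 1 with $t=\delta$ therefore gives
$$E[e^Yf(Y);\|v\|^2<2(1-\delta)u]\le e^{-\delta u+\delta(1-\delta^2)u+o(u)}=e^{-\delta^3u+o(u)}.$$
Hence $\Gamma_2\ge2(1-\delta)u\,\Gamma_1-o(1)$. Together with (6.7), this yields

$$\Gamma_1\le\frac{(1+\delta+o(1))\bar M}{2(1-\delta)u},\qquad\Gamma_2\le(1+\delta+o(1))\bar M. \tag{6.8}$$

Since $\delta$ is arbitrary, (a) follows.

(b) Let $F_0(y)=(e^{-2\epsilon}-e^{u-y})_+$. By (6.5), $\Delta_iF_0(Y)=0$ when $Y<u$, and otherwise $|\Delta_iF_0(Y)|\le e^{u-Y+\epsilon}(|v_i|+C\epsilon b_i)$. Thus

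$$\frac d{dz}E_zF_0(Y)\le(1+O(\epsilon))E_z[(\|v\|+C\epsilon M)e^{u-Y};Y\ge u]. \tag{6.9}$$

Integrate from $0$ to $z_1$, and average over $z_1\in[M_\omega-1,M_\omega]$ and over $\omega$. By (6.2) and Cauchy–Schwarz,

$$\iint_{M_\omega-1}^{M_\omega}E_zF_0(Y)\,dz\,d\mu-EF_0(Y)\le(1+o(1))\{(\Gamma_0\Gamma_2)^{1/2}+C\epsilon M\Gamma_0\}. \tag{6.10}$$

By (a), $EF_0(Y)\to0$ and $\epsilon M\Gamma_0=O(\epsilon M^2/u)\to0$. For each fixed $L$, (6.2) and the hypotheses on $G$ give
$$\iint_{M_\omega-1}^{M_\omega}P_{\theta(z)}\{Y\le u+L\}\,dz\,d\mu\le o(1)+E[e^Y;Y\le u+L,\ G^c]\to0.$$
So the left side of (6.10) tends to one, and $\Gamma_0\ge(1-o(1))/\Gamma_2$. Apply (6.8) and let $\delta\to0$. □

### 6.2. Proof of Theorem 3

Fix $0<\delta<1$ and put $M_B=(1+\delta)t_B$, $M=\max_BM_B$ and $\epsilon=hM$. By (3.3), $\epsilon M^2=o(c)$.

Define the nuisance score $\tau\in\mathcal U$ by $\langle\tau,f\rangle=\sum_if_i(X_i-p_i)$ for $f\in\mathcal U$. Let $\tau_j$ be its coordinates in an orthonormal basis, and let
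$$G=\{|Z_B|\le t_B\text{ for all }B,\ \max_j|\tau_j|\le2c^{1/2}\}.$$
Each $\tau_j$ has variance one and summands bounded by $h$. Bernstein's inequality and (3.3) therefore give $P(G^c)=o(c^{-1/2}e^{-c/2})$.

Let $\theta_B(z)$ minimize $K$ on $za_B+\mathcal U$. The following Laplace approximation is proved in Appendix B.

**Lemma 3.** *The following hold uniformly in $B$ and $|z|\le M_B$.*

(a) *$\theta_B(0)=0$ and $\|\theta_B'(z)-a_B\|=O(\epsilon)$. Under $P_{\theta_B(z)}$, $\tau$ has mean zero, and $Z_B$ has mean $z(1+O(\epsilon))$ and variance $O(1)$.*

(b) *On $G$,*
$$e^{S^{(k)}(B)}=\frac{1+o(1)}{\sqrt{2\pi}}\,e^{O(\epsilon\|\tau\|^2)}\int e^{\ell_X(\theta_B(z))}dz+O(e^{\sqrt c}),$$
*where the integral is over $[0,M_B]$ if $k=1$ and over $[-M_B,M_B]$ if $k=2$.*

Form $Y$ from the curves $\theta_B(z)$, $0\le z\le M_B$, together with the curves $\theta_B(-z)$ if $k=2$. Give each curve probability $w_B/k$. By Lemma 3(a), they satisfy (6.3) with $C\epsilon$ in place of $\epsilon$. By Chebyshev's inequality, they also satisfy the hypothesis of Lemma 2(b). Moreover, $\bar M\le(1+\delta)(\rho+o(1))c^{1/2}$.

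Put $u=c/2+\log(\sqrt{2\pi}/k)$, so that the denominator of $R$ is asymptotic to $c^{-1/2}e^{-u}$. By Lemma 3(b), there are $C_1$ and $\eta\to0$ such that, on $G$,

$$Y-C_1\epsilon\|\tau\|^2\ge u+\eta\ \Longrightarrow\ U^{(k)}\ge c\ \Longrightarrow\ Y+C_1\epsilon\|\tau\|^2\ge u-\eta. \tag{6.11}$$

It remains to absorb $\tau$, which we do by a second mixture. Choose $\lambda$ with $\lambda/\epsilon\to\infty$, $\lambda M^2\to\infty$ and $\lambda M^2=o(c)$. Let $\xi$ be $N(0,\lambda\,\mathrm{Id})$ on $\mathcal U$, and let $\Xi=\{\|\xi\|\le(2r^{1/2}+1)\lambda M\}$.

Tilting by $e^{\langle\xi,\tau\rangle}$ moves the mean of $\xi$ to $\lambda\tau$, whose norm is at most $2r^{1/2}\lambda M$ on $G$. Since $\lambda M^2\to\infty$, on $G$ we have
$$e^{\lambda\|\tau\|^2/2}\le(1+o(1))E_\xi[e^{\langle\xi,\tau\rangle};\Xi].$$
Because $\theta=\theta_B(z)$ minimizes $K$ along $\mathcal U$, (6.1) gives, on $\Xi$,
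$$\ell_X(\theta)+\langle\xi,\tau\rangle=\ell_X(\theta+\xi)+K(\theta+\xi)-K(\theta)\le\ell_X(\theta+\xi)+\|\xi\|^2.$$
Also $E_\xi e^{\|\xi\|^2}\to1$. Hence, on $G$,

$$Y+\lambda\|\tau\|^2/2\le Y^*+o(1). \tag{6.12}$$

Here $Y^*$ is formed from the curves $\theta_B(\pm z)+\xi$, with the law of $\xi$ reweighted by $e^{\|\xi\|^2}1_\Xi$ and normalized. These curves satisfy (6.3) with $C\lambda$ in place of $\epsilon$, and they have the same $\bar M$. So Lemma 2(a) applies to $Y^*$.

By (6.11) and (6.12), $P\{U^{(k)}\ge c\}\le P(G^c)+P\{Y^*\ge u-o(1)\}$. Hence $\limsup R\le(1+\delta)\rho$.

For the lower bound, take $\eta'\to0$ with $\eta'\lambda/\epsilon\to\infty$. For each fixed $L$, eventually
$$P\{Y\ge u,\ C_1\epsilon\|\tau\|^2>\eta',\ G\}\le P\{Y^*\ge u+L\}\le(2\rho+o(1))e^{-L}c^{-1/2}e^{-u}.$$
The left side is therefore $o(c^{-1/2}e^{-u})$, and (6.11) gives
$$P\{U^{(k)}\ge c\}\ge P\{Y\ge u+\eta+\eta'\}-o(c^{-1/2}e^{-u}).$$
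By Lemma 2(b), $\liminf R\ge\{(1+\delta)\rho\}^{-1}$. Let $\delta\to0$. □

### 6.3. Proofs of Theorems 1 and 2 and Corollary 1

For $\mathcal B'\subset\mathcal B$, let $Z^*=\max_{B\in\mathcal B'}|Z_B|$ and $g=EZ^*$. Each $Z_B$ has variance one and independent centered summands bounded by $h$. Bernstein's inequality and Theorem 1.1(c) of Klein and Rio [8] give, respectively,

$$P\{Z^*>t\}\le2N\exp\Big(\frac{-t^2}{2+2ht/3}\Big),\qquad P\{Z^*>g+t\}\le\exp\Big(\frac{-t^2}{2+4hg+3ht}\Big). \tag{6.13}$$

If $hc^{1/2}\to0$, the first bound verifies (3.3) for $t_B=(1+\delta)\{(1+\gamma)c\}^{1/2}$. Letting $\delta\to0$ proves Theorem 1 and its logistic version.

To bound $g$, let $\mathcal R=E\max_{B\in\mathcal B'}|\sum_{\mathbf x_i\in B}\varepsilon_i|$, where the $\varepsilon_i$ are independent random signs. We have $\sigma_BZ_B=\sum_{\mathbf x_i\in B}(X_i-p_i)-\langle1_B,\tau\rangle$ and $E\|\tau\|\le r^{1/2}$. If $n_B\le n$ on $\mathcal B'$, symmetrization and contraction therefore give

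$$g\le\{\mathcal R+(rn)^{1/2}\}\big/\min_{B\in\mathcal B'}\sigma_B. \tag{6.14}$$

Under (A1), the $L_2$ covering numbers are polynomial, uniformly over probability measures [15, Theorem 2.6.7]. Dudley's entropy bound [15, Corollary 2.2.8] then gives $\mathcal R\le C\{n\log(eJ/n)\}^{1/2}$.

Under (A2), suppose that $\mathbf y-\mathbf y'\in\eta(A\cap-A)$ and $|b-b'|\le\eta$. By convexity,
$$\mathbf y'+(b'-2\eta)A\subset\mathbf y+bA\subset\mathbf y'+(b'+2\eta)A,$$
where the left side is read as empty if $b'\le2\eta$. These brackets have probability $O(\eta)$, and $O(\eta^{-d-1})$ of them suffice. The bracketing entropy integral is thus finite, and Theorem 2.14.2 of [15] shows that $\mathcal R/J^{1/2}$ has bounded expectation over the locations.

The hypotheses of Theorem 2(a), and those of its logistic version, imply $h=O(J^{-1/2})$ and $\sigma_B^{-1}=O(J^{-1/2})$. By (6.14), $g=O(1)$ for $\mathcal B'=\mathcal B$, in probability under (A2). The second bound in (6.13) now verifies (3.3) for $t_B=(1+\delta)c^{1/2}$. This proves Theorem 2(a) and completes Corollary 1.

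For Theorem 2(b), merge windows that contain the same subjects, adding their weights. Then $\log N=O(\log J)$ by Sauer's lemma. Let $\mathcal B_0=\{B:n_B^*<J^{1/2}\}$, which has weight $O(J^{-\alpha/2})$. Divide the other windows into classes $\mathcal B_j$, $j\ge1$, according to $2^{-j-1}<n_B^*/J\le2^{-j}$.

Complementing a window does not change $|Z_B|$. So (6.14) shows that the value of $g$ for $\mathcal B_j$ is $g_j=O(j^{1/2})$. Take $t_B=g_j+(1+\delta)(c+2j)^{1/2}$ on $\mathcal B_j$. Outside $\mathcal B_0$ we have $h=O(J^{-1/4})$ and $t_B=O((c+\log J)^{1/2})$. Hence (3.3) follows on summing the second bound in (6.13) over $j$. By (A3), $\sum w_Bt_B\le(1+\delta)c^{1/2}+O(1)$. Thus (1.1) holds for $\mathcal B\setminus\mathcal B_0$ with renormalized weights, at all thresholds $c+O(1)$.

It remains to show that $\mathcal B_0$ is negligible. The score $S^{(k)}(B)$ is at most the sum of the two independent binomial log likelihood ratios against $p_0$, one inside $B$ and one outside. By Chernoff's bound, each exceeds $y$ with probability at most $2e^{-y}$. Hence $P\{S^{(k)}(B)>y\}\le4(1+y)e^{-y}$. Truncating the scores at $c+2\log N$ and using Markov's inequality, we get for fixed $\eta>0$
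$$P\Big\{\sum_{B\in\mathcal B_0}w_Be^{S^{(k)}(B)}\ge\eta e^{c/2}\Big\}=O(ce^{-c})+O\big(J^{-\alpha/2}(c+\log J)^2e^{-c/2}\big).$$
This is $o(c^{-1/2}e^{-c/2})$ when $c\le J^{\alpha/6}$. Let $\eta\to0$. □

## APPENDIX A: PROOF OF THEOREM 5

Write $Z_B=\mathbf a_B\cdot\xi$, where $\xi$ is a standard normal vector and $|\mathbf a_B|=1$. Put $Y=U^{(k)}/2$, $T=e^Y$, $u=c/2$ and $p(y)=P\{Y>y\}$. Let $D_1=(0,\infty)$ and $D_2=\mathbf R$.

As a function of $\xi$, $Y$ is convex and $C^1$, with minimum value $0$. So $\nabla Y\ne0$ where $Y>0$. For $y>0$, let $\Lambda_j(y)$ be the surface integral over $\{Y=y\}$ of $|\nabla Y|^j$ times the Gaussian density. The coarea formula gives $E[f(Y)|\nabla Y|^{j+1}]=\int f\Lambda_j$ for $f\ge0$ supported in $(0,\infty)$. In particular, $p$ is absolutely continuous on $(0,\infty)$ and $-p'=\Lambda_{-1}$. By Cauchy–Schwarz,

$$\Lambda_0^2\le-p'\Lambda_1. \tag{A.1}$$

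Relations involving the $\Lambda_j$ are meant for almost every $y$.

*Upper bound for $\Lambda_1$.* Let $t_j=(2y+2\log W_j^{-1})^{1/2}$ and $M(y)=\sum_jW_j(g_j+t_j)$. Let $G$ be the event that $|Z_B|\le g_j+t_j$ for all $j$ and all $B\in\mathcal B_j$. Borell's inequality [2] gives
$$P(G^c)\le2\sum_j\bar\Phi(t_j)\le e^{-y}(\pi y)^{-1/2}.$$
By Markov's inequality on $G$, for $y\ge1$,

$$p(y)\le Ce^{-y}\{1+M(y)\}. \tag{A.2}$$

The Ornstein–Uhlenbeck operator $\mathcal L=\Delta-\xi\cdot\nabla$ satisfies
$$\mathcal LT=\sum_Bw_Be^{Z_B^2/2}1\{Z_B\in D_k\}\le T.$$
For smooth $f$ with compact support in $(0,\infty)$, integration by parts gives $E[\mathcal LT\int_Y^\infty f]=E[f(Y)e^Y|\nabla Y|^2]$. Hence $e^y\Lambda_1(y)=E[\mathcal LT;Y\le y]$. Splitting according to $G$,

$$e^y\Lambda_1(y)\le k(2\pi)^{-1/2}\tilde M(y),\qquad\text{where }\tilde M(y)=M(y)+(2/y)^{1/2}. \tag{A.3}$$

Since $M(u)=\rho c^{1/2}$ and $\rho\ge1$, we have $\tilde M(y)\le(1+C/c)\rho\max(c,2y)^{1/2}$ for $y\ge u/2$. Also $p(u/2)\le Cc^{1/2}e^{-c/8}$ by (A.2).

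*Lower bound for $R$.* Let $\xi_B=\xi-Z_B\mathbf a_B$, which is independent of $Z_B$, and let $Y_B(z)=Y(\xi_B+z\mathbf a_B)$. For $f\ge0$,
$$E[f(Y)T|\nabla Y|]\ge(2\pi)^{-1/2}\sum_Bw_BE\int_{D_k}f(Y_B(z))|Y_B'(z)|\,dz.$$
The function $Y_B$ tends to infinity along each of the $k$ half-lines that make up $D_k$. So the inner integral is at least $k\int f(y)1\{Y_B(0)\le y\}\,dy$. By convexity, $Y_B(0)\le\max\{Y_B(Z_B),Y_B(-Z_B)\}$, and hence $P\{Y_B(0)>y\}\le2p(y)$. Therefore
$$e^y\Lambda_0(y)\ge k(2\pi)^{-1/2}\{1-2p(y)\}.$$
By (A.1) and (A.3), for $y\ge u$,
$$-p'(y)\ge(1-C/c)\,\rho^{-1}k(2\pi)^{-1/2}(2y)^{-1/2}e^{-y}.$$
Integrating over $(u,\infty)$ gives $R\ge\rho^{-1}(1-C/c)$.

*Upper bound for $R$.* Define $q(y)$ by $p=\bar\Phi(q)$. The Gaussian isoperimetric inequality [2] states that $\Lambda_0\ge\varphi(q)$. With (A.1) and (A.3), it gives $e^{q^2/2}q'\ge e^y/\{k\tilde M(y)\}$.

The bound on $p(u/2)$ shows that $q(u/2)\ge0$ and $q(u)^2\ge c/5$. Integrate over $[u/2,u]$, and use $\int_0^qe^{s^2/2}ds\le(1+Cq^{-2})q^{-1}e^{q^2/2}$. For $q=q(u)$ we obtain
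$$qe^{-q^2/2}\le(1+C/c)\,k\rho c^{1/2}e^{-u}.$$
This implies $q^2\ge c-2\log\rho-C$. Hence
$$p(u)\le\frac{qe^{-q^2/2}}{(2\pi)^{1/2}q^2}\le(1+C/c)\,\frac{\rho c}{c-2\log\rho-C}\cdot\frac{ke^{-c/2}}{(2\pi c)^{1/2}}.$$
The last factor is $(1+O(1/c))kP\{\chi_1^2\ge c\}/2$, and $2\log\rho\le c/4$. The upper bound follows. □

## APPENDIX B: PROOFS OF LEMMAS 1 AND 3

*Proof of Lemma 1.* Let
$$Q(x)=\inf_{d\in\mathbf R^J}\{Y(x-t(s_id_i)_{i\le J})+t\|d\|^2/2\}.$$
This function is convex. Since $Y$ lies above its tangent planes,
$$Q\ge\inf_d\{Y-t\langle v,d\rangle+t\|d\|^2/2\}=Y-t\|v\|^2/2 .$$

We now choose $d$ predictably. Let $C_2$ be a large absolute constant, and assume $C_2\epsilon\le1$. Define
$$T_j=\int\exp\sum_{i\le j}\{\theta_i(X_i-p_i-ts_id_i)-\kappa_i(\theta_i)-C_2\epsilon s_i\theta_i^2\}\,\nu(d\theta),\qquad T_0=|\nu|.$$
Here $d_j$ is the mean of $\theta_j$ under the probability measure obtained by normalizing the integrand of $T_{j-1}$. Let $e_j$ be the second moment of $\theta_j$ under the same measure, so that $d_j^2\le e_j\le\epsilon^2$.

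Write $T_j/T_{j-1}=1+W$, and let $E'$ denote expectation given $X_1,\dots,X_{j-1}$. Taylor expansion, with absolute implied constants, gives
$$W=d_j(X_j-p_j)+O\big(e_j\{(X_j-p_j)^2+s_j\}\big).$$
Hence $|W|=O(\epsilon)$ and $E'W^2=s_jd_j^2+O(\epsilon s_je_j)$. Because $Ee^{\theta_j(X_j-p_j)-\kappa_j(\theta_j)}=1$, we also have
$$E'W=-ts_jd_j^2-C_2\epsilon s_je_j+O(\epsilon^2s_je_j).$$
Using $(1+W)^{1+t}=1+(1+t)W+\frac12t(1+t)W^2(1+O(\epsilon))$, and taking $C_2$ large enough, we get
$$E'(1+W)^{1+t}\le1-\tfrac12t(1+t)s_jd_j^2 .$$
Thus $T_j^{1+t}\exp\{\frac12t(1+t)\sum_{i\le j}s_id_i^2\}$ is a supermartingale. Finally, $\log T_J+t\|d\|^2/2\ge Q(X)-4C_2\epsilon M^2$, which proves the lemma. □

*Proof of Lemma 3.* We work in the Euclidean space $(V_B,\langle\cdot,\cdot\rangle)$, on which $\ell_X(\theta)=\langle Z_Ba_B+\tau,\theta\rangle-K(\theta)$. If $\|\theta\|=O(M)$, then $\|\theta\|_\infty=O(\epsilon)$. By (6.1),
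$$\nabla^2K(\theta)=\mathrm{Id}+O(\epsilon),\qquad\nabla K(\theta)=\theta+O(\epsilon\|\theta\|).$$

We use the following consequence. Let $\Psi$ be $K$ plus a linear function, restricted to an affine subspace. Suppose it has gradient $\zeta$ at $\theta_0$, with $\|\theta_0\|+\|\zeta\|=O(M)$. By convexity, its minimizer lies within $3\|\zeta\|$ of $\theta_0$. By Taylor's theorem,

$$\operatorname{argmin}\Psi=\theta_0-\zeta+O(\epsilon\|\zeta\|),\qquad\min\Psi=\Psi(\theta_0)-\tfrac12(1+O(\epsilon))\|\zeta\|^2. \tag{B.1}$$

(a) By (B.1), $\theta_B(z)=za_B+O(\epsilon|z|)$. The $\mathcal U$-component of $\nabla K(\theta_B(z))$ vanishes, and implicit differentiation of this equation gives $\theta_B'=a_B+O(\epsilon)$. Under $P_\theta$, the vector $Z_Ba_B+\tau$ has mean $\nabla K(\theta)$ and covariance $\nabla^2K(\theta)$. This gives the remaining claims.

(b) Let $\ell^*(z)$ be the supremum of $\ell_X$ over $za_B+\mathcal U$. It is concave in $z$. The $\mathcal U$-gradient of $\ell_X$ at $\theta_B(z)$ is $\tau$. So on $G$, by (B.1), $\ell^*(z)=\ell_X(\theta_B(z))+\frac12(1+O(\epsilon))\|\tau\|^2$. Subtracting the case $z=0$,

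$$\ell^*(z)-\ell^*(0)=\ell_X(\theta_B(z))+O(\epsilon\|\tau\|^2). \tag{B.2}$$

On $[-M_B,M_B]$, the second derivative of $\ell^*$ is minus a Schur complement of $\nabla^2K$, and so equals $-1+O(\epsilon)$. By (B.1) applied on $V_B$, $\ell^*$ is maximized at $\hat z=Z_B+O(\epsilon t_B)$. Hence $|\hat z|\le M_B-\delta c^{1/2}/2$ for large $c$.

We have $S^{(2)}(B)=\ell^*(\hat z)-\ell^*(0)$ and $S^{(1)}(B)=S^{(2)}(B)1\{\hat z>0\}$. If $k=2$, or if $k=1$ and $\hat z\ge c^{1/4}$, the integral of $e^{\ell^*(z)-\ell^*(0)}$ over the stated interval is $(1+o(1))\sqrt{2\pi}\,e^{S^{(k)}(B)}$. In the remaining case, both the integral and $e^{S^{(1)}(B)}$ are $O(e^{\sqrt c})$. Now apply (B.2). □

## APPENDIX C: PROOF OF THEOREM 4

Let $P$ be the product law with $p_0=I/J$. Put $\Sigma=\sum_iX_i$, $P^*=P(\cdot\mid\Sigma=I)$ and $s=p_0(1-p_0)$, and note that $(sJ)^{-1/2}\le h$. We keep the notation of Section 6.2.

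Under $P^*$ we have $\tau=0$, so (6.11) compares $U^{(k)}$ with $Y$ directly. It therefore suffices to transfer to $P^*$ the bounds (6.13), the use of Lemma 1, and the proof of Lemma 2 for the curves $\theta_B(\pm z)$.

*Convex comparison.* Start from $X^*\sim P^*$, and add or delete cases at random until their number equals an independent Binomial$(J,p_0)$ variable. The result $X$ has law $P$, and
$$E[X_i-p_0\mid X^*]=\varsigma(X_i^*-p_0),\qquad\text{where }\varsigma=1-E(\Sigma-I)_+/(sJ)\in[1-h,1].$$
By Jensen's inequality, $E^*\Psi(p_0+\varsigma(X-p_0))\le E\Psi(X)$ for convex $\Psi$.

In particular, $P^*\{Z^*>t\}\le\int_{\varsigma t-1}^\infty P\{Z^*>y\}\,dy$. Integrating (6.13) shows that the constant thresholds used for Theorems 1 and 2(a) satisfy (3.3) under $P^*$.

Next, apply Lemma 1 to the image of $e^{K(\theta/\varsigma)-K(\theta)}\nu$ under $\theta\mapsto\theta/\varsigma$. This measure has mass $|\nu|e^{O(hM^2)}$. At the point $p_0+\varsigma(x-p_0)$, its log mixture equals $Y(x)$ and has gradient $v(x)/\varsigma$. Convex comparison gives
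$$E^*e^{(1+t)(Y-t\|v\|^2/2)}\le(|\nu|e^{C\epsilon M^2})^{1+t},$$
which is all that the proof of Lemma 2 takes from Lemma 1.

*Tilted laws.* We use two facts about a sum of independent Bernoulli variables with mean $m$ and variance $\sigma^2$.

(i) Its probability at $j$ is $\sigma^{-1}\varphi((j-m)/\sigma)+O(\sigma^{-2})$, uniformly in $j$ (see [12]).

(ii) The conditional law of the summands is stochastically increasing in the sum [5]. By Strassen's theorem, the laws for consecutive values of the sum can be coupled so as to differ in one coordinate.

Write $P_z=P_{\theta(z)}$ and
$$E_z^*\Psi=E^*[e^{\ell_X(\theta(z))}\Psi]=E_z[\Psi;\Sigma=I]/P\{\Sigma=I\}.$$
Then (6.2) holds with $E^*_z$ and $E^*$. Under $P_z$, $\Sigma$ has mean $I$ and variance $sJ(1+O(\epsilon))$, so $E_z^*1=1+O(\epsilon)$ by (i).

Let $m'$ be the number of cases in the smaller of $B$ and its complement. Fact (i), applied to the larger set, shows that the law of $m'$ under $E_z^*$ is at most a constant times its law under $P_z$. Hence

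$$E_z^*(m'-E_zm')^2=O(sn_B^*). \tag{C.1}$$

On $\{\Sigma=I\}$ we have $Z_B-E_zZ_B=\pm(m'-E_zm')/\sigma_B$. So Chebyshev's inequality again verifies the hypothesis of Lemma 2(b).

*Differentiation.* Put $\dot p_i=\theta_i'\kappa_i''(\theta_i)$, $q_i=P_z\{X_i=0\}$ and $W=\sum_i\dot p_i(1-X_i)/q_i$. Applying (6.4) to $\Psi1\{\Sigma=I\}$ gives

$$\begin{aligned}\frac d{dz}E_z[\Psi;\Sigma=I]={}&\sum_i\dot p_iE_z[\Delta_i\Psi;\Sigma-X_i=I-1]\\&+E_z[\Psi W;\Sigma=I-1]-E_z[\Psi W;\Sigma=I].\end{aligned} \tag{C.2}$$

By (i), each event in (C.2) has probability $(1+O(h))P_z\{\Sigma=I\}$. We take $(\Psi,\bar f)$ to be either $(F(Y),f(Y))$ or $(F_0(Y),e^{u-Y}1\{Y\ge u\})$.

By (ii), the law of $(X_j)_{j\ne i}$ given $\Sigma-X_i=I-1$ can be coupled with its law given $\Sigma=I$ so that at most one coordinate differs. Changing one coordinate alters $Y$ by at most $\epsilon$ and $\pi_X$ by a factor $e^{O(\epsilon)}$. It therefore alters $v_i$ and $b_i$ by $O(\epsilon b_i)$. The estimates of $\Delta_i\Psi$ in Lemma 2 are unaffected; the margin $2\epsilon$ in $F_0$ allows for this change. Thus the first line of (C.2), divided by $P\{\Sigma=I\}$, satisfies the estimate in (6.6) or (6.9), with $E_z^*$ in place of $E_z$.

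For the second line, note that $\sum_i\dot p_i=0$, and that $|\dot p_i/q_i|\le|\theta_i'|=O((sn_B^*)^{-1/2})=O(h)$. The coefficients $\dot p_i/q_i$ are constant on $B$ and on its complement. So on $\{\Sigma=I\}$ we have $|W|\le2\|\theta'\|_\infty|m'-E_zm'|$, and $E_z^*W^2=O(1)$ by (C.1).

Couple the laws given $\Sigma=I-1$ and $\Sigma=I$ by (ii). Under this coupling $W$ changes by $O(h)$ and $\Psi$ changes by $O(\epsilon\bar f)$. Since $|W|\le M+W^2/M$, $\bar f\le1$ and $\epsilon/M=h$, the second line of (C.2), divided by $P\{\Sigma=I\}$, is
$$O(h)+O(\epsilon)E_z^*[\bar f|W|]=O(h)+O(\epsilon M)E_z^*\bar f .$$

Thus (6.6) and (6.9) hold for $E_z^*$ with an additional error $O(h)$. After integration, this contributes $O(\epsilon\bar M)$ to (6.7) and $O(\epsilon)$ to (6.10). Both are negligible, and the rest of the proof of Lemma 2 is unchanged. □
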